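\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}
\title{Linear Coded Caching with Square-Root Subpacketization and Rate Below Every Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded caching can serve any number $K$ of users at a constant rate, but the classical schemes split each file into exponentially many packets. A central question is how small the rate can be when the packet number $F$ is at most $K$. The known answer at a fixed memory ratio is $K^{\delta}$ for any $\delta>0$.

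In this paper we work with the linear schemes of Cheng, Li, Tang and Wei. For any fixed memory ratio, any $\delta>0$ and any integer $s\geq1$, we construct schemes over $\FF_2$ for all large $K$ with $F\leq K^{1/2+\delta}$ and rate at most $\log^{(s)}K$, the $s$ times iterated logarithm. At such rates the exponent $1/2$ is optimal for linear schemes, while every placement delivery array needs $K^{1-o(1)}$ packets. The construction uses a hierarchy of counters in which each level checks the resets of the previous level. All levels reuse the same storage, and each counter is used both in the standard basis and in the Fourier basis.
\end{abstract}

\begin{IEEEkeywords}
Linear coded caching scheme, coded placement, rate, packet number
\end{IEEEkeywords}

\section{Introduction}
In a centralized caching system a server with $N$ files broadcasts to $K$ users, each of which can store $M$ files. Maddah-Ali and Niesen \cite{MN} showed that coded delivery keeps the rate $R$ below $N/M$ for every $K$. Their scheme, the MN scheme, divides a file into $F=\binom{K}{KM/N}$ packets. The length of a file limits $F$, so one wants to keep the rate essentially independent of $K$ with far fewer packets.

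\subsection{Prior work}
Throughout this discussion $M/N\in(0,1)$ is fixed.

{\bf Constant rate:} Yan et al.\ \cite{YCTC} introduced placement delivery arrays (PDAs) and lowered the exponent of $F$. Shangguan, Zhang and Ge \cite{SZG} obtained subexponential $F$, and proved that a PDA of constant rate cannot have $F=O(K)$. Read as PDAs, the Ruzsa--Szemer\'edi graphs of Fischer et al.\ \cite{FLN} give $F=K^{O(\log\log K)}$ at suitable constant memory ratios.

{\bf Linear packet number:} Shanmugam, Tulino and Dimakis \cite{STD} used the graphs of Alon, Moitra and Sudakov \cite{AMS} to get $F=K$ and $R=K^{\delta}$ for any $\delta>0$. Many further schemes with linear packet number have been found, see \cite{CKSM,CWWC,WPC} and the table in \cite{WPC}. To our knowledge none of them has even polylogarithmic rate at a fixed memory ratio.

{\bf Coded placement:} Cheng, Li, Tang and Wei \cite{CLTW} generalized PDAs to linear schemes, which are described by caching, coding and decoding matrices. For $M/N=1/q$ and $R=q-1$ they reduced the packet number $q^{K/q-1}$ of \cite{YCTC} to $q^{K/(q+1)}$, and they asked for better constructions of the matrices.

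\begin{table}[h]
\centering
\caption{Rate and packet number at a fixed memory ratio}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
Result & $M/N$ & $R$ & $F$\\ \hline
MN scheme \cite{MN} & $1/q$ & $<q-1$ & $\binom{K}{K/q}$\\ \hline
Linear scheme in \cite{CLTW} & $1/q$ & $q-1$ & $q^{K/(q+1)}$\\ \hline
PDA in \cite{STD} & any & $K^{\delta}$ & $K$\\ \hline
Theorem \ref{th-main} & any & $\log^{(s)}K$ & $K^{1/2+\delta}$\\ \hline
Every PDA & any & $K^{o(1)}$ & $\geq K^{1-o(1)}$\\ \hline
Every linear scheme & any & $K^{o(1)}$ & $\geq K^{1/2-o(1)}$\\ \hline
\end{tabular}
\end{table}

Our main contribution is the fourth row of Table \ref{tab}. The rate grows more slowly than $\log\log\cdots\log K$, for any fixed number of logarithms, and the packet number is far below $K$ and has the least possible exponent. We do not reach a constant rate. The result is asymptotic, and it applies only to extremely large $K$.

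Several ingredients are classical. Vectors of equal norm are used as in Behrend \cite{B}. Separating packets by an inner product with a vector of counters is the idea behind \cite{FLN}, see also \cite{AMS}. The shift and phase operators are those of Weyl and Schwinger \cite{S}. The rank estimate uses leading terms in the manner of Macaulay \cite{Mac}, and an argument of Flanders \cite{Fl}.

Section \ref{sec-pre} describes the model and states the main theorem. Section \ref{sec-comp} shows how to compose partial schemes that act on one space. These partial schemes are constructed in Section \ref{sec-con} and analyzed in Section \ref{sec-proof}. Section \ref{sec-end} concludes the paper, and three auxiliary lemmas are proved in the appendices.

\section{Problem formulation and preliminaries}\label{sec-pre}
Logarithms are to base $2$, and $\log^{(s)}$ is the $s$-fold iterate. We use the linear schemes of \cite{CLTW}. The files $\mathbf W_0,\ldots,\mathbf W_{N-1}$ are vectors in $V=\FF^F$. User $k$ stores $\mathbf S_k\mathbf W_n$ for every $n$. For the demand $(d_0,\ldots,d_{K-1})$ the server sends
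$$\mathbf X=\sum_k\mathbf A_k\mathbf W_{d_k}\in\FF^{RF},$$
and user $k$ decodes from its cache and $\mathbf S'_k\mathbf X$. The matrices do not depend on the demand. The rank conditions of \cite[Theorem 2]{CLTW} say that $\mathbf S'_k\mathbf A_{k'}$ vanishes on $\ker\mathbf S_k$ for $k'\neq k$, and is injective on it for $k'=k$. We restate them with subspaces.

\begin{lemma}\label{le-sub}
Let $0<\mu<1$. A linear scheme with coding matrices $\mathbf A_k$ and memory ratio at most $\mu$ exists if and only if there are subspaces $\cU_k\subseteq V$ of codimension at most $\mu F$ and $\cI_k\subseteq\FF^{RF}$ such that
\begin{equation}\label{eq-sub}
\mathbf A_{k'}\cU_k\subseteq\cI_k\quad(k'\neq k),\qquad \cU_k\cap\mathbf A_k^{-1}(\cI_k)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Given a scheme, take $\cU_k=\ker\mathbf S_k$ and $\cI_k=\ker\mathbf S'_k$. Conversely, choose $\mathbf S_k$ of full row rank with kernel $\cU_k$. Choose $\mathbf S'_k$ to vanish on $\cI_k$ and to be bijective on $\mathbf A_k\cU_k$.
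\end{proof}

\begin{remark}\label{re-low}
The last two rows of Table \ref{tab} are elementary counts. By \eqref{eq-sub} the matrices $\mathbf A_k$ are linearly independent, so $K\leq RF^2$. A PDA has $(1-M/N)KF$ integer entries, and each of its $RF$ integers occurs at most once per row. Hence it has $F\geq(1-M/N)K/R$.
\end{remark}

\begin{theorem}\label{th-main}
Fix $\mu,\delta\in(0,1)$ and an integer $s\geq1$. For all sufficiently large $K$ and every $N$, there is a linear coded caching scheme over $\FF_2$ for $K$ users with
$$M/N\leq\mu,\qquad F\leq K^{1/2+\delta},\qquad R\leq\log^{(s)}K .$$
\end{theorem}

Letting $s$ grow slowly with $K$, with $\mu=\delta=1/(s+1)$, gives the following.

\begin{corollary}
There is a sequence of binary linear schemes with $M/N\to0$, $F=K^{1/2+o(1)}$ and $R=o(\log^{(s)}K)$ for every fixed $s$.
\end{corollary}

\section{Composing components on one space}\label{sec-comp}
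A user will be a tuple of labels, and the $i$th \emph{component} of the scheme will separate users that first differ in the $i$th label.

Let $V$ have dimension $F_0$ over $\FF$, and let $\mathcal X$ be a set of labels. For $1\leq i\leq n$ and $a\in\mathcal X$, suppose we have subspaces $\cG_i(a),\cG_i^+(a),\cI_i(a)$ of $V$ and a linear map $A_i(a):V\to V\otimes\FF^{R_i}$. Such a map is a list of $R_i$ endomorphisms of $V$, which we call its \emph{entries}. Consider the following conditions.
\begin{itemize}
\item[(C1)] For $a'\neq a$, every entry of $A_i(a')$ maps $\cG_i^+(a)$ into $\cI_i(a)$.
\item[(C2)] Every product $E_{i+1}\cdots E_n$ maps $\cG_i(a)$ into $\cG_i^+(a)$, where $E_{i'}$ is an entry of $A_{i'}(a')$ for an arbitrary label $a'$. The empty product is the identity.
\item[(C3)] The codimension of $\cG_i(a)$ and the dimension of $\mathcal Y_i(a)=A_i(a)^{-1}(\cI_i(a)\otimes\FF^{R_i})$ are at most $\eta_iF_0$.
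\end{itemize}

\begin{lemma}\label{le-comp}
Under (C1)--(C3) there is a linear scheme with $|\mathcal X|^n$ users, $F_0$ packets, rate $R_1\cdots R_n$ and memory ratio at most $\sum_i\eta_i(1+R_{i+1}\cdots R_n)$.
\end{lemma}
\begin{proof}
Let $O_i=\FF^{R_i}\otimes\cdots\otimes\FF^{R_n}$ and $O_{n+1}=\FF$. Regard $A_i(a)$ as a map $V\otimes O_{i+1}\to V\otimes O_i$. For a user $k=(a_1,\ldots,a_n)$ put $B_i=A_i(a_i)\cdots A_n(a_n)$, let $B_{n+1}$ be the identity, and take $\mathbf A_k=B_1$. Define
$$\cI^{(n+1)}=0,\qquad\cI^{(i)}=\cI_i(a_i)\otimes O_i+A_i(a_i)\cI^{(i+1)},\qquad\cI_k=\cI^{(1)} .$$

Let $\cG=\bigcap_i\cG_i(a_i)$, and let $k'$ first differ from $k$ at position $i$. By (C2) and (C1), the factors $n,\ldots,i$ of $\mathbf A_{k'}$ send $\cG$ into $\cI_i(a_i)\otimes O_i\subseteq\cI^{(i)}$. The remaining factors are those of $\mathbf A_k$, and they send $\cI^{(i)}$ into $\cI_k$.

Next, $A_i(a_i)^{-1}(\cI^{(i)})=\mathcal Y_i(a_i)\otimes O_{i+1}+\cI^{(i+1)}$. Therefore
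$$\dim B_i^{-1}(\cI^{(i)})\leq\eta_iF_0\dim O_{i+1}+\dim B_{i+1}^{-1}(\cI^{(i+1)}).$$
So $\mathbf A_k^{-1}(\cI_k)$ has dimension at most $F_0\sum_i\eta_i\dim O_{i+1}$. Let $\cU_k$ be a complement of $\cG\cap\mathbf A_k^{-1}(\cI_k)$ in $\cG$. Then \eqref{eq-sub} holds.
\end{proof}

\section{A new construction of linear coded caching schemes}\label{sec-con}
\subsection{Intuitions}
A basis vector of $V$ is a list of counters, and a coding matrix shifts the counters in a direction given by a label. Each user has \emph{potentials} that are preserved by its own shifts and lowered by those of other users. It caches the few basis vectors with an atypical potential. Interference then lands on atypical vectors and can be discarded.

A counter cannot move forward forever, so some counters must be \emph{reset}, and a reset raises the potentials of other users. We let every reset trigger forward steps at the next level. An interfering user can avoid a drop at one level only through many resets in places where its label differs, and these pass the drop to the next level. The last level has no resets. Its shifts are not injective, and this is what costs rate. Each additional level replaces the cost by roughly its logarithm.

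The higher levels are rarely active, so they can be stored on top of the lower levels of earlier components. Finally, a shift in the Fourier basis is diagonal in the standard basis, so two components can share the same counters. This gives the exponent $1/2$.

\subsection{Parameters}
Put $L=s+1$ and $m=\lceil3L/\delta\rceil$. Choose $\gamma\in(0,1/4)$ and a power of three $q\geq243$ such that
\begin{equation}\label{eq-eff}
(1-2\gamma)^{-L}\frac{\log q}{\log q-7}<1+\frac\delta3 .
\end{equation}
Let $\varepsilon=\gamma/4$ and $T=\lfloor(q-1)/4\rfloor$. There are $2m$ components $i=1,\ldots,2m$, each with label set $\mathcal X=\{0,1\}^D$ and with levels $\ell=0,\ldots,L-1$. Put
$$h_i=12(2m+2-i),\qquad\kappa=h_1 .$$
We let $D\to\infty$. All implied constants depend only on $\delta$ and $s$.

Let $\Delta$, $y_0$ and $y_{\ell+1}$ be the least powers of three that are at least $\sqrt D$, $\log D$ and $\log y_\ell$, respectively. We omit the indices $i$ and $\ell$ when they are clear. At level $\ell$ put
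$$r=y^2,\qquad d=y^5,\qquad g=y^{2\kappa},\qquad\beta=\lfloor d\log(T/16)\rfloor,$$
$$p_{i,0}=1,\qquad p_{i,\ell+1}=\frac{y_\ell^{\kappa+h_i}}{\Delta},\qquad t_{i,\ell}=\frac{p_{i,\ell}}{p_{i,\ell+1}},\qquad P_{i,\ell}=t_{i,\ell}\,y_\ell^{\kappa+8},\qquad H_\ell=q^{r-1}\max_iP_{i,\ell}.$$
For large $D$ the numbers $t,P,H$ are powers of three. Moreover $t$ exceeds every fixed power of $y$, while $\log P=O(y)$. Thus $\log H=(1+o(1))r\log q$.

\subsection{Distributing a label}
We build a rooted tree whose other nodes are \emph{blocks}. The children of the root have level $0$. A block of level $\ell$ consists of $g$ \emph{cells}, and each cell holds $r$ \emph{symbols} from $\{0,1\}^\beta$. The symbols are obtained from a label $a$ as follows.

Every parent of level-$\ell$ blocks has $r_\ell$ \emph{pieces} of equal length. For the root, we pad $a$ with fewer than $r_0$ zeros and cut it into $r_0$ pieces. For a block of level $\ell-1$, we cut the positions $1,\ldots,r_{\ell-1}$ into $r_\ell$ equal consecutive intervals. Its $u$th piece consists of the symbols of all its cells at the positions in the $u$th interval.

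Let $\nu$ be the least multiple of $g_\ell$ such that a piece has at most $(1-2\gamma)\nu\beta_\ell$ bits. Encode each piece by a fixed code of length $\nu$ over $\{0,1\}^{\beta_\ell}$ with distance at least $\gamma\nu$. The code exists by the Gilbert--Varshamov argument, since a ball of that radius has at most $2^{\nu+\gamma\nu\beta_\ell}$ words. The $c$th letter of the $u$th codeword becomes the $u$th symbol of the $c$th child cell. The $\nu$ child cells are grouped into $\nu/g_\ell$ child blocks.

Let $n_\ell$ and $b_\ell=n_\ell/g_\ell$ be the numbers of cells and blocks of level $\ell$. The roundings are negligible, so
\begin{equation}\label{eq-n}
n_\ell r_\ell\beta_\ell=(1+o(1))(1-2\gamma)^{-\ell-1}D,\qquad n_\ell=\Theta(Dy_\ell^{-7}).
\end{equation}
For each component and level put
$$Q=n_\ell\,p_{\ell+1}\,y^{-\kappa},\qquad J=2^{\ell+2}b_\ell\,p_{\ell+1}.$$
Since $h_i\leq\kappa$, direct substitution gives
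\begin{equation}\label{eq-par}
\begin{gathered}
Q=\Theta(\sqrt D\,y^{h_i-7}),\qquad Q_{i+1,\ell}=y^{-12}Q_{i,\ell},\qquad PQ=y^8n_\ell p_\ell,\\
J=\Theta(Qy^{-\kappa})=O(\sqrt D\,y^{-7}),\qquad \sqrt D\leq Q\leq b_\ell p_\ell/y .
\end{gathered}
\end{equation}

Given labels $a\neq a'$, let $u_\ell$ be the least position at which some level-$\ell$ cell has different symbols under $a$ and $a'$. A level-$\ell$ cell is \emph{bad} if its symbols differ at $u_\ell$. A block is \emph{bad} if it contains a bad cell, and \emph{heavy} if it contains at least $\gamma g/2$ bad cells.

\begin{lemma}\label{le-heavy}
For the root, and for every bad block of level less than $L-1$, at least a fraction $\gamma/2$ of the children are heavy.
\end{lemma}
\begin{proof}
Let $u$ be the index of the interval that contains $u_\ell$. In every level-$\ell$ block the pieces before the $u$th agree, and in a bad block the $u$th pieces differ. Hence $u_{\ell+1}=u$, and at least a fraction $\gamma$ of the child cells of a bad block are bad. Averaging over its child blocks proves the claim. For the root, use the first piece that differs.
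\end{proof}

\subsection{Counters and potentials}
The next lemma is proved in Appendix A.

\begin{lemma}\label{le-digit}
Let $y$ be large. Given at most $r$ integer vectors in $[-T,T]^d$, there are $2^\beta$ integer vectors in $[-T,T]^d$ that are orthogonal to the given ones, have equal norms, and are at pairwise distance at least $\sqrt d$.
\end{lemma}

Let a cell have symbols $\alpha=(\alpha_1,\ldots,\alpha_r)$. Define vectors $\mathbf a_1,\ldots,\mathbf a_r$ in turn: fix a family as in Lemma \ref{le-digit} for $\mathbf a_1,\ldots,\mathbf a_{u-1}$, and let $\mathbf a_u$ be its member with index $\alpha_u$. The cell carries a counter $z=(z_0,\mathbf z)\in\ZZ_H\times\ZZ_H^d$, and its \emph{step} is
$$v(\alpha)=\Big(1,\ \sum_{u=1}^rq^{r-u}\mathbf a_u\Big).$$

The \emph{$u$th residue} of $z$ is the pair $(\rho_0,\boldsymbol\rho)$ of least nonnegative residues
$$\rho_0=z_0\bmod P,\qquad\boldsymbol\rho=\Big(\mathbf z-z_0\sum_{u'<u}q^{r-u'}\mathbf a_{u'}\Big)\bmod Pq^{r-u}.$$
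It is well defined because both moduli divide $H$, and it is uniform when $z$ is uniform. It depends on $\alpha$ only through $\alpha_1,\ldots,\alpha_{u-1}$.

For an integer $w$, the shift $z\mapsto z+wv(\alpha)$ is \emph{$u$-clean} at $z$ if it changes the $u$th residue by exactly $w(1,\sum_{u'\geq u}q^{r-u'}\mathbf a_{u'})$ over the integers, that is, without wrapping around. It is \emph{clean} if it is $u$-clean for every $u$. A $1$-clean shift does not wrap around modulo $H$.

For $w\geq1$, call $z$ \emph{$(u,w)$-marginal} if $\rho_0\notin[w,P-w)$ or some coordinate of $q^{u-r}\boldsymbol\rho$ lies outside $[2Tw,P-2Tw)$. A uniform $z$ is $(u,w)$-marginal with probability $O(dw/P)$. If $z$ is not $(u,w)$-marginal, then the shift by $w'v(\alpha')$ is $u$-clean for every $|w'|\leq w$ and every $\alpha'$ that has the same first $u-1$ symbols as $\alpha$.

The \emph{$u$th potential} of the cell is the real number
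$$\varphi_u(z)=\frac4d\big(q^{u-r}\langle\mathbf a_u,\boldsymbol\rho\rangle-\|\mathbf a_u\|^2\rho_0\big).$$
Its values lie in an interval of length $8T^2P$.

\begin{lemma}\label{le-drift}
Let $\alpha'$ have the same first $u-1$ symbols as $\alpha$. A $u$-clean shift by $wv(\alpha')$ changes the $u$th potential of $\alpha$ by $-wc$. Here $c=0$ if $\alpha'_u=\alpha_u$, and $1\leq c\leq12T^2$ otherwise.
\end{lemma}
\begin{proof}
Let $\mathbf e=\sum_{u'>u}q^{u-u'}\mathbf a'_{u'}$. It is orthogonal to $\mathbf a'_u$, and $\|\mathbf e\|\leq T\sqrt d/(q-1)\leq\sqrt d/4$. Put $x=\|\mathbf a_u-\mathbf a'_u\|$. The vectors $\mathbf a_u$ and $\mathbf a'_u$ have equal norms, so
$$c=\frac4d\Big(\frac{x^2}2-\langle\mathbf a_u-\mathbf a'_u,\mathbf e\rangle\Big).$$
If $\alpha'_u=\alpha_u$, this is $0$. Otherwise $d\leq x^2\leq4T^2d$, and the inner product is at most $x^2/4$ in absolute value.
\end{proof}

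In what follows, expectations refer to independent uniform counters. For a block, let $\Sigma_u$ be the sum of $\varphi_u-\EE\varphi_u$ over its cells, and put $B=y^{\kappa+1}P$. The block is \emph{$u$-regular} if $|\Sigma_u|\leq B$. By Chebyshev's inequality this fails with probability $O(y^{-2})$. Let $\Psi_u$ be $\Sigma_u$ truncated to $[-2B,2B]$, and define
$$\Phi_{\ell,u}=\sum_{\text{blocks of level }\ell}(\Psi_u-\EE\Psi_u).$$
The \emph{weight} of a set $\cS$ of level-$\ell$ cells is
$$\wt(\cS)=\sum_{\text{blocks }\mathcal B}\min\{|\cS\cap\mathcal B|,\ y^{\kappa+1}\}.$$
Weight is monotone and subadditive. It is at most $|\cS|$ and at least the number of blocks that meet $\cS$. Changing the counters in $\cS$ arbitrarily changes $\Phi_{\ell,u}$ by at most $8T^2P\,\wt(\cS)$.

\subsection{The file space}
A \emph{register} is a tensor product of $\lambda$ copies of $\FF^3$. A level-$\ell$ cell needs $(d+1)\log_3H$ of these factors. By \eqref{eq-eff} and \eqref{eq-n}, we can choose $\lambda$ with $3^\lambda\leq2^{(1+\delta/3)D}$ such that the cells of any one level fit into one register. We write them consecutively in the order of the tree. The descendants at any fixed level of a level-$\ell$ block then occupy an interval of $O(D/b_\ell)$ factors, and a level-$\ell$ block itself occupies $\Theta(D/b_\ell)$ factors.

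Let $V$ be the tensor product of $m+L-1$ registers, numbered $2-L,\ldots,m$. Then
\begin{equation}\label{eq-F}
F_0=\dim V\leq2^{(1+\delta/3)^2mD}.
\end{equation}
\emph{Level $\ell$ of component $i$ is placed in register $\lceil i/2\rceil-\ell$.}

We take $\FF=\FF_{2^e}$, where $e$ is the least multiple of the order of $2$ modulo $\max_\ell H_\ell$ with $2^e>F_0+1$. Then $\FF$ contains a primitive $H$th root of unity $\xi$ for every level, and $e=2^{o(D)}$.

Identify the factors of a cell with the space that has standard basis $\{\mathbf e_z:z\in\ZZ_H^{d+1}\}$. Since $H$ is odd, the vectors $\mathbf f_z=\sum_x\xi^{\langle x,z\rangle}\mathbf e_x$ form a second basis. The shift $\mathbf f_z\mapsto\mathbf f_{z+v}$ multiplies $\mathbf e_x$ by $\xi^{\langle x,v\rangle}$, so it is diagonal in the standard basis.

A component with odd $i$ represents its counters by the $\mathbf e_z$, and a component with even $i$ by the $\mathbf f_z$. On all other factors of $V$ it uses the standard basis. This gives each component a product basis of $V$, whose elements we call its \emph{states}.

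\subsection{New construction}
Fix a component $i$.

\begin{definition}
A \emph{plan} is chosen level by level. All blocks of level $0$ are \emph{exposed}. At level $\ell\leq L-2$, at most $J$ exposed blocks are declared \emph{reset blocks}, and their children are the exposed blocks of level $\ell+1$. Level $L-1$ has no reset blocks.

A \emph{move} $\omega$ consists of a plan, a set of \emph{active} blocks and an integer $w_c$ for every cell $c$, subject to the following rules.
\begin{itemize}
\item Reset blocks are active, and active blocks are exposed. For the root and for every reset block, at least a fraction $1-\varepsilon$ of the children are active.
\item In a reset block, $-t\leq w_c\leq0$.
\item In any other active block, $w_c\in\{0,1\}$, and $w_c=1$ for at least $(1-\varepsilon)g$ cells.
\item In an inactive block, $w_c=0$.
\end{itemize}
\end{definition}

A plan has at most $2^{\ell+1}b_\ell p_\ell=tJ/2$ exposed blocks at level $\ell$. By \eqref{eq-par}, the number of plans is at most
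\begin{equation}\label{eq-plans}
\exp\Big(O\Big(\sum_\ell J\log t\Big)\Big)=\exp(o(\sqrt D)).
\end{equation}

\begin{construction}\label{con}
Let $a$ be a label and $\omega$ a move. Let $X_\omega$ shift the counter of every cell $c$ by $w_cv(\alpha_c)$, where $\alpha_c$ lists the symbols of $c$ under $a$. Let $\chi_{c,u}$ be the diagonal operator on cell $c$ that is $1$ where this shift is not $u$-clean and $0$ elsewhere. Define
$$\Pi_{\ell,u}=\sum_{\cS:\ \wt(\cS)\leq Q}(-1)^{|\cS|}\prod_{c\in\cS}\chi_{c,u},\qquad\Gamma_\omega(a)=X_\omega\prod_{\ell,u}\Pi_{\ell,u},$$
where $\cS$ runs over sets of level-$\ell$ cells. Let $\mathcal M_i(a)$ be the span of all $\Gamma_\omega(a)$. The entries of $A_i(a)$ will be chosen from $\mathcal M_i(a)$ in Lemma \ref{le-rank}.

Put $c_*=\gamma/(192T^2)$, $c_0=\gamma/4$, $c_{\ell+1}=\gamma c_*c_\ell/4$ and $\tau_\ell=\gamma c_\ell n_\ell p_\ell/80$. A state is \emph{good for $a$} if the following hold for every $\ell$, every $u$ and every plan.
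\begin{itemize}
\item[(G1)] $|\Phi_{\ell,u}|\leq\tau_\ell$.
\item[(G2)] The set of level-$\ell$ cells that are $(u,1)$-marginal and in an exposed block, or $(u,t)$-marginal and in a reset block, has weight at most $Q/2$.
\item[(G3)] At most $b_\ell p_\ell/y$ exposed blocks of level $\ell$ fail to be $u$-regular.
\end{itemize}
It is \emph{nearly good} if these hold with the three bounds doubled. Let $\cG_i(a)$ be spanned by the good states and $\cG_i^+(a)$ by the nearly good states. Let $\cI_i(a)$ be spanned by the states with $|\Phi_{\ell,u}|>2\tau_\ell$ for some $\ell$ and $u$.
\end{construction}

\begin{remark}\label{re-Pi}
On a given state, consider the set of level-$\ell$ cells whose shift is not $u$-clean. If it has weight at most $Q$, then all its subsets occur in the sum defining $\Pi_{\ell,u}$. By inclusion and exclusion, $\Pi_{\ell,u}$ then acts as $1$ if the set is empty and as $0$ otherwise. So on the states that matter, $\Pi_{\ell,u}$ tests every shifted cell, although each of its terms touches few cells. This is what allows two components to share their cells.
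\end{remark}

\section{Analysis of the construction}\label{sec-proof}
Write $y_*=y_{L-1}$ and $\zeta_i=\exp(-y_*^{2h_i-26})$. Since $L\geq2$, we have $y_*=O(\log\log D)$ and hence $\zeta_i=D^{-o(1)}$.

\subsection{The cache is small}
\begin{lemma}\label{le-good}
The codimension of $\cG_i(a)$ is at most $\zeta_iF_0$.
\end{lemma}
\begin{proof}
Take a uniform state. The potential $\Phi_{\ell,u}$ is a sum of $b_\ell$ independent centered terms, each in an interval of length $4B$. We have
$$\frac{\tau_\ell^2}{b_\ell B^2}=\Theta\Big(\frac{n_\ell p_\ell^2}{y^2P^2}\Big)=\Theta\Big(\frac{n_\ell p_{\ell+1}^2}{y^{2\kappa+18}}\Big)=\Theta(y^{2h_i-25}).$$
By Hoeffding's inequality, (G1) fails for some $\ell$ and $u$ with probability $o(\zeta_i)$.

Now fix a plan, $\ell$ and $u$. The expected number of cells in (G2) is
$$O(n_\ell p_\ell\cdot d/P)+O(Jg\cdot dt/P)=O(Qy^{-3}).$$
The expected number of blocks in (G3) is $O(b_\ell p_\ell y^{-2})$. A sum $X$ of independent indicators satisfies $\Pr[X\geq x]\leq2^{-x}$ for $x\geq6\EE X$. By \eqref{eq-par}, each of (G2) and (G3) therefore fails with probability at most $2^{-\sqrt D/2}$. A union bound using \eqref{eq-plans} completes the proof.
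\end{proof}

\subsection{Interference can be discarded}
\begin{lemma}\label{le-C1}
If $a'\neq a$, then every element of $\mathcal M_i(a')$ maps $\cG_i^+(a)$ into $\cI_i(a)$.
\end{lemma}
\begin{proof}
Let $x$ be a state that is nearly good for $a$, and let $\omega$ be a move with $\Gamma_\omega(a')x\neq0$. Then $\Gamma_\omega(a')x$ is a multiple of the shifted state. It suffices to show that the shift lowers some potential $\Phi_{\ell,u_\ell}$ of $a$ by at least $5\tau_\ell$. Suppose that it does not.

At level $\ell$, the labels agree in all symbols before position $u_\ell$. So every cell whose shift is not $u_\ell$-clean belongs to the set in (G2) for $a$, which has weight at most $Q$. By Remark \ref{re-Pi} there is no such cell. Hence Lemma \ref{le-drift}, with $u=u_\ell$, applies to every cell of level $\ell$.

We show by induction that level $\ell$ has at least $k_\ell=c_\ell b_\ell p_\ell$ heavy active blocks. For $\ell=0$ this follows from Lemma \ref{le-heavy}, since $\gamma/2-\varepsilon=c_0$.

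Assume the claim at level $\ell$, and suppose that fewer than $c_*k_\ell/t$ reset blocks of this level are bad. At most $2b_\ell p_\ell/y=o(k_\ell)$ exposed blocks are irregular. So at least $k_\ell/2$ blocks are heavy, active, $u_\ell$-regular and not reset. The blocks contribute as follows.
\begin{itemize}
\item In each of these $k_\ell/2$ blocks, at least $\gamma g/4$ bad cells take a step. So $\Sigma_{u_\ell}$ drops by at least $\gamma g/4$. It drops by at most $12T^2g\leq B$, so $\Psi_{u_\ell}$ drops by the same amount.
\item In a bad reset block, $\Psi_{u_\ell}$ rises by at most $12T^2gt$.
\item In every other block, $\Psi_{u_\ell}$ does not rise.
\end{itemize}
Thus $\Phi_{\ell,u_\ell}$ drops by at least
$$\frac{\gamma gk_\ell}8-12T^2c_*gk_\ell=\frac{\gamma gk_\ell}{16}=5\tau_\ell,$$
contrary to our assumption.

So level $\ell$ has at least $c_*k_\ell/t$ bad reset blocks. For $\ell=L-1$ this is impossible. For $\ell<L-1$, Lemma \ref{le-heavy} shows that each of them has at least $(\gamma/4)b_{\ell+1}/b_\ell$ heavy active children. This gives at least $k_{\ell+1}$ such blocks at level $\ell+1$. The induction therefore reaches level $L-1$ and ends in a contradiction.
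\end{proof}

\subsection{Later components do little harm}
\begin{lemma}\label{le-C2}
Condition (C2) holds whenever the entries of every $A_{i'}(a')$ lie in $\mathcal M_{i'}(a')$.
\end{lemma}
\begin{proof}
Let $i'>i$. An operator $\Gamma_\omega(a')$ of component $i'$ is a tensor product of operators on single registers. Consider its factor on the register that holds level $\ell$ of component $i$, written in the states of component $i$. We claim that it connects only states that differ on a set of cells of weight $O(y^2Q_{i+1,\ell})$. If component $i'$ does not use the register, the factor is the identity. There are two other cases.
\begin{itemize}
\item The index $i$ is odd and $i'=i+1$. Both components have the same cells in this register, and $X_\omega$ is diagonal for component $i$. Each term of $\Pi_{\ell,u}$ acts on a set of cells of weight at most $Q_{i+1,\ell}$, and there are $r=y^2$ values of $u$.
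\item Component $i'$ uses the register for a level $\ell'>\ell$. The factor acts only on cells of exposed blocks. These descend from at most $J_{i',\ell}$ reset blocks of level $\ell$. By the layout of the registers, they meet $O(J_{i',\ell})$ blocks of component $i$. All cells of those blocks together have weight $O(J_{i',\ell}\,y^{\kappa+1})=O(yQ_{i',\ell})$.
\end{itemize}

The claim passes to linear combinations, and weights add under products. So $E_{i+1}\cdots E_{2m}$ sends a state $x$ to a combination of states each of which differs from $x$, at level $\ell$, on a set of weight $O(y^{-10}Q)$, where $Q=Q_{i,\ell}$.

By \eqref{eq-par}, such a change alters $\Phi_{\ell,u}$ by $O(y^{-10}PQ)=o(\tau_\ell)$. It raises the weight in (G2) by at most $Q/2$, and the count in (G3) by at most $Q\leq b_\ell p_\ell/y$. So if $x$ is good, all these states are nearly good.
\end{proof}

\subsection{The requested file can be recovered}
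The \emph{defect} of a partial injection of a finite set into itself is the fraction of points at which it is undefined. The next two lemmas are proved in Appendices B and C.

\begin{lemma}\label{le-prod}
Let $\pi_1,\ldots,\pi_n$ be partial injections of finite sets $\Omega_1,\ldots,\Omega_n$, each of defect at most $\theta>0$. A \emph{transition} on $\Omega=\prod_j\Omega_j$ applies $\pi_j$ in at least $(1-\varepsilon)n$ coordinates $j$ and fixes the others.
\begin{itemize}
\item[(a)] Let $\theta\leq\varepsilon/4$. There is a random pair $(x,x')$ with $x$ uniform on $\Omega$ that is a transition except with probability $\exp(-\varepsilon^2n/2)$. The density $f$ of $x'$ relative to the uniform distribution satisfies $\EE f^2\leq\exp(16n\theta^2/\varepsilon)$.
\item[(b)] There is a partial injection of $\Omega$ that consists of transitions and has defect at most $6\theta\sqrt n/\varepsilon+\exp(-\varepsilon^2n/2)$.
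\end{itemize}
\end{lemma}

\begin{lemma}\label{le-stack}
Let $|\FF|>F_0+1$, $0<\zeta<1$ and $C\geq1$. Let $\mathcal M$ be a linear space of endomorphisms of $V$ and let $\cG$ be a subspace of $V$. Write $\mathcal M\cU$ for the span of all images of $\cU$. Suppose that
$$\dim\mathcal M\cU\geq(\dim\cU-\zeta F_0)/C$$
for every subspace $\cU\subseteq\cG$. Then there are $\lceil(C+1)\ln(1/\zeta)\rceil$ elements of $\mathcal M$ whose common kernel meets $\cG$ in dimension at most $2\zeta F_0$.
\end{lemma}

\begin{lemma}\label{le-rank}
The entries of $A_i(a)$ can be chosen from $\mathcal M_i(a)$ so that $R_i\leq\exp(y_*^{2h_i-6})$ and (C3) holds with $\eta_i=3\zeta_i$.
\end{lemma}
\begin{proof}
All shifts in this proof use the label $a$. A move is \emph{clean} at a state if its shifts in all cells are clean.

\emph{Step 1: one block.} In a cell, the clean shift by $v(\alpha)$ is a partial injection of defect $O(rd/P)$. Apply Lemma \ref{le-prod}(b) to the $g$ cells of a block. We get a partial injection $\sigma$ of the counter lists of the block, with defect
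$$O(y^{\kappa+7}/P)+\exp(-\varepsilon^2g/2)\leq1/t .$$
Clean steps increase $z_0$ as an integer, so $\sigma$ has no cycles and its graph is a union of paths. Cut the paths into segments of $t$ points, with at most one shorter segment per path. Call the last point of a segment \emph{terminal}. At most a fraction $2/t$ of the points are terminal.

Let $\hat\sigma$ be the permutation that follows $\sigma$ at nonterminal points and sends a terminal point to the first point of its segment. At a terminal point it shifts each cell cleanly by $w_cv(\alpha_c)$ with $-t<w_c\leq0$.

\emph{Step 2: a block with its descendants.} Starting from level $L-1$, we define a partial injection $\pi$ on the counters of a block and all its descendants. It acts on the block by $\hat\sigma$. If the block is at a nonterminal point, $\pi$ fixes the descendants. If it is at a terminal point, $\pi$ is undefined at level $L-1$. At the other levels it acts on the descendants by the partial injection that Lemma \ref{le-prod}(b) builds from the maps $\pi$ of the children. Since $\hat\sigma$ is a permutation, $\pi$ is injective.

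We claim that the defect at level $\ell$ is at most
$$\theta_\ell=C_\ell\sqrt{b_{L-1}/b_\ell}\ \,p_L/p_\ell$$
for suitable constants $C_\ell\geq1$. At level $L-1$ the defect is at most $2/t=2p_L/p_{L-1}$. At a level $\ell<L-1$, put $n=b_{\ell+1}/b_\ell$. The defect is at most
$$\frac2t\Big(\frac{6\theta_{\ell+1}\sqrt n}{\varepsilon}+\exp(-\varepsilon^2n/2)\Big).$$
The exponential term is negligible, since $n\geq y_\ell$ and $\theta_{\ell+1}\geq y_\ell^{-2\kappa}$. The claim follows.

\emph{Step 3: the root.} We have $b_0\theta_0^2=O(b_{L-1}p_L^2)=O(y_*^{2h_i-7})$, and in particular $\theta_0\to0$. Apply Lemma \ref{le-prod}(a) to the maps $\pi$ of the level-$0$ blocks, leaving the other factors of $V$ fixed. This gives a random pair of states $(x,x')$ with $x$ uniform and
$$\EE f^2\leq\exp(O(y_*^{2h_i-7})).$$

In a transition, call a block active if its map $\pi$ is applied, and reset if it is active and terminal. The transition is then a clean move, provided that each level $\ell\leq L-2$ has at most $J$ reset blocks.

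The number of these is at most the number of level-$\ell$ blocks that are terminal in $x$ together with all their ancestors. This count has mean at most $2^{\ell+1}b_\ell p_{\ell+1}=J/2$. It is a sum of independent contributions of the level-$0$ blocks, each at most $b_\ell/b_0=D^{o(1)}$, and $J=D^{1/2-o(1)}$. By Chebyshev's inequality it exceeds $J$ with probability at most $D^{-1/3}$.

Put $C=2\EE f^2/\zeta_i$. Then $\Pr[f(x')>C]\leq\EE f^2/C=\zeta_i/2$. So except with probability $\zeta_i$, the state $x'$ arises from $x$ by a clean move and satisfies $f(x')\leq C$. For a set $\mathcal A$ of states, let $\mathcal N(\mathcal A)$ be the set of states that arise from its members by clean moves. We obtain
\begin{equation}\label{eq-hall}
|\mathcal A|-\zeta_iF_0\leq C\,|\mathcal N(\mathcal A)| .
\end{equation}

\emph{Step 4: from sets to subspaces.} Order the states lexicographically, reading all counter coordinates as integers in $[0,H)$. By (G2) and Remark \ref{re-Pi}, $\Gamma_\omega(a)$ sends a good state to its shift if $\omega$ is clean there, and to zero otherwise. A clean move does not wrap around, so it adds an integer vector that depends only on $\omega$ and $a$. Hence it preserves the order.

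Let $\cU\subseteq\cG_i(a)$ be a subspace, and let $\mathcal A$ be the set of leading states of its nonzero vectors. Then $|\mathcal A|=\dim\cU$. If $\omega$ is clean at the leading state of $\mathbf u\in\cU$, then the shift of that state is the leading state of $\Gamma_\omega(a)\mathbf u$. So $\dim\mathcal M_i(a)\cU\geq|\mathcal N(\mathcal A)|$.

By \eqref{eq-hall}, Lemma \ref{le-stack} applies. It gives $\lceil(C+1)\ln(1/\zeta_i)\rceil$ elements, which is at most $R_i:=\lfloor\exp(y_*^{2h_i-6})\rfloor$. We take them, padded with zeros, as the entries of $A_i(a)$.

By Lemma \ref{le-drift}, a clean move with label $a$ preserves all potentials of $a$. So the entries send $\cG_i(a)$ into the span of the states that satisfy (G1), and this span meets $\cI_i(a)$ only in $0$. Hence $\mathcal Y_i(a)\cap\cG_i(a)$ lies in the common kernel of the entries and has dimension at most $2\zeta_iF_0$. With Lemma \ref{le-good} this gives (C3).
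\end{proof}

\subsection{Proof of Theorem \ref{th-main}}
Take $D=\lceil(\log K)/(2m)\rceil$. Lemmas \ref{le-C1}, \ref{le-C2} and \ref{le-rank} verify (C1)--(C3). Lemma \ref{le-comp} gives a scheme over $\FF$ with $2^{2mD}\geq K$ users, and we keep $K$ of them.

For $i'>i$ we have $h_{i'}\leq h_i-12$, so $R_{i+1}\cdots R_{2m}\leq\exp(2my_*^{2h_i-30})$. The memory ratio is therefore at most
$$\sum_{i=1}^{2m}6\exp\big(-y_*^{2h_i-26}+2my_*^{2h_i-30}\big),$$
which tends to $0$.

The rate is at most $\exp(2my_*^{2\kappa-6})$, and $y_*=\Theta(\log^{(L)}D)=\Theta(\log^{(s+2)}K)$. Thus $\log R=o(\log^{(s+1)}K)$, and $R\leq\log^{(s)}K$ for large $K$.

Finally, regard all spaces and maps as $\FF_2$-linear. This preserves \eqref{eq-sub}, the rate and the memory ratio, and it multiplies the packet number by $e=K^{o(1)}$. By \eqref{eq-F},
$$F=eF_0\leq K^{(1+\delta/3)^2/2+o(1)}\leq K^{1/2+\delta}.$$
This proves the theorem.\hfill$\square$

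\section{Conclusion}\label{sec-end}
We have shown that binary linear schemes with $K^{1/2+o(1)}$ packets achieve a rate below every iterated logarithm of $K$, at any fixed memory ratio. By Remark \ref{re-low} the exponent is optimal among linear schemes, and a PDA with the same rate needs essentially the square of this packet number.

In our construction the constants $c_\ell$ decay geometrically, and the number of components grows with the number of levels. For these reasons the rate remains unbounded.

\noindent{\bf Open problem:} Is there a linear scheme with $F=O(K)$ and constant rate at a fixed memory ratio?

\section*{Appendix A: Proof of Lemma \ref{le-digit}}
Classify the points of $\{1,\ldots,T\}^d$ by their inner products with the given vectors. Some class has at least $T^d(2dT^2+1)^{-r}$ points. Subtract one of its members from all of them. The results lie in $[-T,T]^d$ and are orthogonal to the given vectors. Keeping those with the most frequent norm loses a factor of at most $dT^2+1$.

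An integer vector of Euclidean norm less than $\sqrt d$ has $\ell_1$-norm at most $d$, and there are at most $2^d\binom{2d}d\leq8^d$ such vectors. A greedy choice therefore yields at least
$$(T/8)^d(2dT^2+1)^{-r-1}$$
vectors at pairwise distance at least $\sqrt d$. Since $r=y^2$ and $d=y^5$, this is at least $(T/16)^d\geq2^\beta$ for large $y$.\hfill$\square$

\section*{Appendix B: Proof of Lemma \ref{le-prod}}
(a) Put $w=\lfloor\varepsilon/(4\theta)\rfloor$, so that $w\geq1$ and $w\geq\varepsilon/(8\theta)$. We treat the coordinates independently. The graph of $\pi_j$ consists of cycles and at most $\theta|\Omega_j|$ paths. On a cycle we always apply $\pi_j$. On a path $x_1\to\cdots\to x_k$ we apply $\pi_j$ at $x_l$ with probability
$$o_l=\min\{1,\ l/w,\ (k-l)/w\},$$
and otherwise we stay. Put $o_0=0$.

At most $2w$ points of a path have $o_l<1$, so a coordinate stays with probability at most $2w\theta\leq\varepsilon/2$. Hoeffding's inequality shows that more than $\varepsilon n$ coordinates stay with probability at most $\exp(-\varepsilon^2n/2)$.

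The output density of the coordinate at $x_l$ is $1-o_l+o_{l-1}$. It differs from $1$ by at most $1/w$, and only at $2w$ points of the path at most. Its mean is $1$, so its second moment is at most $1+2\theta/w\leq1+16\theta^2/\varepsilon$. Multiplying over the coordinates proves (a).

(b) The bound exceeds $1$ unless $\theta\leq\varepsilon/4$ and $16n\theta^2\leq\varepsilon$, so assume both. Take the distribution from (a) and delete the pairs that are not transitions. Multiply the mass of each remaining pair $(x,x')$ by $\min\{1,1/f(x')\}$. The second operation loses mass at most
$$\EE|f-1|\leq\sqrt{\EE f^2-1}\leq6\theta\sqrt n/\varepsilon .$$
After scaling by $|\Omega|$, we have a fractional matching in the bipartite graph of transitions. A bipartite graph has a matching at least as large as any of its fractional matchings, and this matching is the required injection.\hfill$\square$

\section*{Appendix C: Proof of Lemma \ref{le-stack}}
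Let $\cU\subseteq\cG$ be a subspace. Choose $A\in\mathcal M$ whose restriction to $\cU$ has the largest possible rank $k$, and put $\cU'=\cU\cap\ker A$. Following \cite{Fl}, we show that $\mathcal M\cU'\subseteq A\cU$.

Suppose that $E\mathbf u\notin A\cU$ for some $E\in\mathcal M$ and $\mathbf u\in\cU'$. Choose $\mathbf u_1,\ldots,\mathbf u_k\in\cU$ whose images under $A$ are independent. The vectors $(A+xE)\mathbf u_1,\ldots,(A+xE)\mathbf u_k,E\mathbf u$ are independent at $x=0$, and hence for all but at most $k$ values of $x\in\FF$. For a nonzero such $x$ we have $(A+xE)\mathbf u=xE\mathbf u$. So $A+xE$ has rank greater than $k$ on $\cU$, a contradiction.

The hypothesis applied to $\cU'$ now gives $\dim\cU-k-\zeta F_0\leq Ck$. Therefore
$$\dim\cU'-\zeta F_0\leq\Big(1-\frac1{C+1}\Big)(\dim\cU-\zeta F_0).$$
Start from $\cU=\cG$ and repeat this step $\lceil(C+1)\ln(1/\zeta)\rceil$ times. The remaining subspace has dimension at most $2\zeta F_0$.\hfill$\square$

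\end{document}
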